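\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\Ui}{\mathbf{U}^{\imath}}

\begin{document}

\title{Quantum symmetric Kac--Moody pairs, vertex operators and residual finite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

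\begin{abstract}
Let $\mfg$ be the Kac--Moody algebra of a symmetric generalized Cartan matrix, and $\mfk$ the fixed point subalgebra of its Chevalley involution. Let $\Ui$ be the coideal subalgebra over $\C[q^{\pm1}]$ which quantizes $U(\mfk)$. We prove that $\Ui$ and all its truncations $\Ui/(q-1)^N\Ui$ are residually finite-dimensional complex algebras. This includes the indefinite types, such as $E_{10}$ and $E_{11}$, where $\mfg$ has no nontrivial finite-dimensional representations. The representations are quotients of a single module on which the generators act by $q$-vertex operators compatible with the reflection $z\mapsto z^{-1}$.
\end{abstract}

\maketitle

\section*{Introduction}

A complex algebra is \emph{residually finite-dimensional} if each of its nonzero elements acts nontrivially in some finite-dimensional representation. By a theorem of Harish-Chandra, the enveloping algebra of a finite-dimensional Lie algebra has this property. A derived Kac--Moody algebra $\mfg$ of indecomposable indefinite type lies at the opposite extreme: it is simple modulo its center, and all its finite-dimensional representations are trivial.

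The fixed point subalgebra $\mfk\subseteq\mfg$ of the Chevalley involution behaves differently. For $\mfg=E_{10}$, the fermions of maximal supergravity carry finite-dimensional representations of $\mfk$ \cite{BHP,DKN}. A.~Kleinschmidt and H.~Nicolai \cite{KN} found two more, called of spin $5/2$ and $7/2$, and these constructions were extended to other types in \cite{HKL,LK}. For untwisted affine $\mfg$, A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai \cite{KKLN} obtained a separating family by expanding loops around the fixed points of $t\mapsto t^{-1}$, see also \cite{Koenig}. They raised the question whether $\mfk$ is residually finite-dimensional in indefinite type.

The pair $\mfk\subseteq\mfg$ has a quantization, introduced by G.~Letzter \cite{Let} in finite type and by S.~Kolb \cite{Kolb} in general. It is a coideal subalgebra $\Ui\subseteq U_q(\mfg)$, known as the \emph{split $\imath$quantum group} or \emph{generalized $q$-Onsager algebra} \cite{BB}. In finite and affine type one obtains many finite-dimensional representations of $\Ui$ by restriction from $U_q(\mfg)$. In indefinite type this method is not available.

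Nor can residual finite-dimensionality be lifted from $q=1$ by a general argument, even to first order. For instance, let $\hat{\mathfrak s}$ be the universal central extension of the loop algebra of a simple Lie algebra, with central element $c$. Then $U(\hat{\mathfrak s})/(c^2)$ is a flat deformation of the residually finite-dimensional algebra $U(\hat{\mathfrak s})/(c)$, but $c$ vanishes in every finite-dimensional representation.

\smallskip
We show that no such obstruction occurs for quantum symmetric pairs, at any order. Here $\Ui$ is taken over the ring $\C[q^{\pm1}]$, see Definition~\ref{DefUi}.

\begin{Main}
For every symmetric generalized Cartan matrix, the complex algebras $\Ui$ and $\Ui/(q-1)^N\Ui$, $N\geq1$, are residually finite-dimensional.
\end{Main}

For $N=1$ the algebra is $U(\mfk)$, so the theorem answers the quantized form of the question of \cite{KKLN} for symmetric matrices. In the representations we construct, $q-1$ acts nilpotently. We do not settle the corresponding question for the specialization of $\Ui$ at a fixed generic complex number, and we do not treat non-symmetric matrices.

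The proof realizes $\Ui$ on a ring of symmetric functions which do not change when two variables $x$ and $x^{-1}$ are added. Each generator adds a variable and integrates over it. When $q$ is close to $1$ and the variables are close to $\pm1$, the contour shrinks to two small circles, and the order of vanishing at these points gives a chain of submodules of finite codimension.

Our operators are modeled on the quantum vertex operators of I.~Frenkel and N.~Jing \cite{FJ,Jing}. The pole at $zw=1$ in their contractions is the multiplicative counterpart of the pole at $z=-w$ for twisted vertex operators \cite{FLM}. Poles of this kind occur for the boundary states of the XXZ chain \cite{JKKKM} and in the Drinfeld type presentations of affine $\imath$quantum groups \cite{LW,LWW}.

\smallskip
Section~\ref{SecCoid} puts the relations of $\Ui$ in a factorized form. In Section~\ref{SecVertex} we construct the module, and in Section~\ref{SecFilt} its filtration. Section~\ref{SecMain} treats the limit $q=1$ and completes the proof. In Section~\ref{SecNum} we record what we can prove at numerical values of $q$. The Appendix contains the residue computation on which Section~\ref{SecVertex} rests.

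\subsection*{Conventions}
Throughout, $(a_{ij})_{i,j\in I}$ is a symmetric generalized Cartan matrix with $I$ finite, and $m_{ij}=-a_{ij}$ for $i\neq j$. We put $\mcA=\C[q^{\pm1}]$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. For elements $b,T$ of an algebra and a polynomial $P(x,y)=\sum c_{rs}x^ry^s$, we write
\[
P\cdot_bT=\sum c_{rs}\,b^rTb^s.
\]

\section{Split coideal subalgebras and their relations}\label{SecCoid}

Let $U_q(\mfg)$ be the quantized enveloping algebra over $\C(q)$, with generators $E_i,F_i,K_i^{\pm1}$ and coproduct
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta(K_i)=K_i\otimes K_i.
\]
An element which annihilates all integrable modules is zero \cite[Proposition 3.5.4, Corollary 33.1.5]{Lus}.

\begin{Def}\label{DefUi}
We denote by $\Ui$ the $\mcA$-subalgebra of $U_q(\mfg)$ generated by the elements
\[
B_i=F_i+q^{-1}E_iK_i^{-1},\qquad i\in I.
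\]
\end{Def}

We have $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. Since $\Ui$ is contained in Lusztig's integral form, which is a free $\mcA$-module,
\begin{equation}\label{EqSep}
\bigcap_N(q-1)^N\Ui=0.
\end{equation}

For $m\geq0$, let $\epsilon=1$ if $m$ is even and $\epsilon=0$ if $m$ is odd, and put
\[
P_m(x,y)=(x-y)^{\epsilon}\prod_{\substack{0<l\leq m\\ l\equiv m\ (2)}}\bigl(x^2-(q^l+q^{-l})xy+y^2-[l]^2\bigr).
\]
Then for $s\in\Z$,
\begin{equation}\label{EqRoots}
P_m(x,[s])=\prod_{l\in\{-m,-m+2,\ldots,m\}}(x-[s+l]).
\end{equation}

Presentations of the coideal subalgebra are known \cite{Kolb,CLW,CKY}, and polynomials of the above kind appear in \cite{BV}. We give a short derivation of the form that we need.

\begin{Prop}\label{PropPres}
The algebra $\C(q)\otimes_{\mcA}\Ui$ is presented by the generators $B_i$ and the relations
\begin{equation}\label{EqSerre}
P_{m_{ij}}\cdot_{B_i}B_j=0,\qquad i\neq j.
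\end{equation}
Consequently, $\mcA$-linear operators satisfying \eqref{EqSerre} on a free $\mcA$-module define a representation of $\Ui$.
\end{Prop}

\begin{proof}
Fix $i\ne j$ and put $m=m_{ij}$. Let $U_i$ be the subalgebra generated by $E_i,F_i,K_i^{\pm1}$, and $L_m$ its simple module of highest weight $m$. On $L_1$ the element $B_i+[s]K_i^{-1}$ has trace $[2][s]$ and determinant $[s]^2-1$, hence eigenvalues $[s\pm1]$, cf.~\cite{Koo} and \cite[Section~5]{DNTY}. Using $L_m\subseteq L_1^{\otimes m}$ and the formula for $\Delta(B_i)$, we see by induction that $P_m(B_i+[s]K_i^{-1},[s])=0$ on $L_m$. In particular, on every integrable module $M$ the element $B_i$ is diagonalizable with eigenvalues $[s]$, $s\in\Z$.

Let $U_i$ act on $\End(M)$ by $x\triangleright T=x_{(2)}TS^{-1}(x_{(1)})$, so that
\[
E_i\triangleright T=(E_iT-TE_i)K_i^{-1},\qquad F_i\triangleright T=F_iT-K_i^{-1}TK_iF_i.
\]
By the quantum Serre relations, $F_j$ is a highest weight vector and $E_jK_j^{-1}$ a lowest weight vector in a homomorphic image of $L_m$. So each of these two operators has the form $\xi\mapsto\theta(\xi\otimes v)$ for a $U_i$-linear map $\theta\colon M\otimes L_m\to M$ and some $v\in L_m$. If $B_i\xi=[s]\xi$, then $B_i$ acts on $\xi\otimes L_m$ as $B_i+[s]K_i^{-1}$. Hence $P_m(B_i,[s])B_j\xi=0$, which proves \eqref{EqSerre}.

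The top degree part of \eqref{EqSerre} is the quantum Serre relation. Take a nonzero element of the algebra defined by \eqref{EqSerre}, and represent it by a noncommutative polynomial $Q$ of minimal degree $r$. By minimality, the top part $Q_r$ is not in the ideal of the quantum Serre relations, so $Q_r(F)\neq0$. As $Q_r(F)$ is the component of $Q(B)$ of principal degree $-r$, we get $Q(B)\neq0$.
\end{proof}

The next lemma will reduce the verification of \eqref{EqSerre} to the case $m_{ij}=1$. It is stated for the polynomials
\[
P_m^+(x,y)=P_m(x,(-1)^my),\qquad\text{so that}\qquad P_1^+=x^2+[2]xy+y^2-1.
\]

\begin{Lem}\label{LemProd}
Let $b,T_1,\ldots,T_m$ be elements of a $\C(q)$-algebra with $P_1^+\cdot_bT_k=0$ for all $k$. Then $P_m^+\cdot_b(T_1\cdots T_m)=0$.
\end{Lem}

\begin{proof}
The linear map $x_0^{r_0}\cdots x_m^{r_m}\mapsto b^{r_0}T_1b^{r_1}\cdots T_mb^{r_m}$ vanishes on the ideal $J\subseteq\C(q)[x_0,\ldots,x_m]$ generated by the $P_1^+(x_{k-1},x_k)$. The quotient by $J$ is free of rank $2^m$ over $\C(q)[x_m]$. For $s\in\Z$, its fiber at $x_m=(-1)^m[s]$ has $2^m$ distinct points, namely $x_k=(-1)^k[s_k]$ with $s_m=s$ and $s_{k-1}=s_k\pm1$. So this fiber is reduced, and $P_m^+(x_0,x_m)$ vanishes on it by \eqref{EqRoots}. Since there are infinitely many such fibers, $P_m^+(x_0,x_m)\in J$.
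\end{proof}

\section{A representation by vertex operators}\label{SecVertex}

\subsection{Functions of alphabets}

An \emph{alphabet} is a family $X=(X_i)_{i\in I}$ of finite multisets in $\C^\times$. We call the elements of $X_i$ the letters of color $i$, and write $X+z^{(i)}$ for the result of adding a letter $z$ of color $i$.

\begin{Def}
Let $\mcR=\mcA[d_i^{\pm1},\,p_{i,n}\mid i\in I,\ n\geq1]$. We evaluate elements of $\mcR$ at an alphabet, and at a value $q\in\C^\times$, by
\[
d_i(X)=\prod_{x\in X_i}x,\qquad p_{i,n}(X)=\sum_{x\in X_i}(x^n-x^{-n}).
\]
\end{Def}

\begin{Lem}\label{LemEval}
A nonzero element of $\C[d_i^{\pm1},p_{i,n}]$ takes a nonzero value at some alphabet.
\end{Lem}

\begin{proof}
Consider $\log d_i,p_{i,1},\ldots,p_{i,r}$ as functions of the logarithms of $r+1$ letters $x_a$. Their Jacobian is a nonzero multiple of the Vandermonde determinant of the $x_a+x_a^{-1}$. So $d_i,p_{i,1},\ldots,p_{i,r}$ are algebraically independent functions, and different colors involve different letters.
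\end{proof}

Identities in $\mcR$ can therefore be checked by evaluation. Put
\[
g(z,x)=\frac{1-zx}{x-z},\qquad Y_i(z)=\prod_{x\in X_i}g(z,x),\qquad
G_i(z)=\frac{1}{Y_i(z)Y_i(q^2z)}\prod_{j\neq i}\prod_{l=1}^{m_{ij}}Y_j(q^{2l-m_{ij}}z).
\]
We have $Y_i(z^{-1})=Y_i(z)^{-1}$, and hence
\begin{equation}\label{EqCross}
G_i(z)\,G_i(q^{-2}z^{-1})=1.
\end{equation}
The expansion of $Y_i(z)$ at $z=0$ is $d_i^{-1}\exp(-\sum_np_{i,n}z^n/n)$. So the expansions of $G_i(z)$ at $0$ and $\infty$ have coefficients in $\mcR$, and
\begin{equation}\label{EqEnds}
G_i(0)=G_i(\infty)^{-1}=\prod_jd_j^{a_{ij}}.
\end{equation}
Moreover, $G_i(z)/G_i(0)$ at $0$ and $G_i(z)/G_i(\infty)$ at $\infty$ do not involve the $d_j$. For $\psi\in\mcR$, the function $\psi(X+z^{(i)})$ belongs to $\mcR[z^{\pm1}]$.

For a rational function $f$ of $z$ we write
\[
\mcI_zf=-\Res_{z=0}f\,dz-\Res_{z=\infty}f\,dz.
\]
This is the sum of the residues of $f\,dz$ in $\C^\times$. In particular it vanishes on Laurent polynomials.

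\begin{Def}
We define $\mcA$-linear operators $b_i$ on $\mcR$ by
\begin{equation}\label{Eqb}
(b_i\psi)(X)=\mcI_z\,\frac{G_i(z)\,\psi(X+z^{(i)})}{z^2-1}.
\end{equation}
\end{Def}

\subsection{The Serre relations}\label{SubSerre}

Fix $i\neq j$ and put $m=m_{ij}$. We decompose $b_j$ into $m$ elementary factors, each interacting with $b_i$ as along a single edge.

Let $\widetilde\mcR$ be defined like $\mcR$, with one more color $o$. Let $G(z)$ be obtained from $G_i(z)$ by replacing the product of the factors $Y_j$ by the single factor $Y_o(qz)$. It still satisfies \eqref{EqCross}. Let $b$ be the operator on $\widetilde\mcR$ given by \eqref{Eqb} with $G$ in place of $G_i$. Let $G_j^\circ(w)$ be $G_j(w)$ with the factors $Y_i$ omitted, and put
\[
(V(w)\psi)(X)=Y_i(qw)\,\psi(X+w^{(o)}),\qquad (W(w)\psi)(X)=\frac{G_j^\circ(w)}{w^2-1}\,\psi(X+w^{(j)}).
\]

\begin{Prop}\label{PropKey}
For every $\varphi\in\C(w)$, the operator $T=\mcI_w\,\varphi(w)V(w)$ satisfies
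\[
b^2T+[2]\,bTb+Tb^2=T.
\]
\end{Prop}

The proof is given in Appendix~\ref{AppRes}.

Let $C$ be the complex algebra of dimension $2^{|I|}$ with generators $\gamma_i$ and relations
\[
\gamma_i^2=1,\qquad \gamma_i\gamma_j=(-1)^{a_{ij}}\gamma_j\gamma_i.
\]

\begin{Theorem}\label{TheoRep}
The formula $B_i\mapsto\gamma_i\otimes b_i$ defines a representation of $\Ui$ on $\mcF=C\otimes\mcR$.
\end{Theorem}

\begin{proof}
All monomials of $P_m$ have degree congruent to $m+1$ modulo $2$. So, by Proposition~\ref{PropPres}, it is enough to prove $P_m^+\cdot_{b_i}b_j=0$ for the fixed pair $i\neq j$.

Put $c_l=q^{2l-m-1}$ for $1\leq l\leq m$. This family is stable under inversion. Taking for $X_o$ the union of the multisets $c_lX_j$ defines a surjective homomorphism
\[
\pi\colon\widetilde\mcR\to\mcR,\qquad d_o\mapsto d_j^m,\qquad p_{o,n}\mapsto\Bigl(\sum_lc_l^n\Bigr)p_{j,n}.
\]
Since $\prod_lg(qz,c_lx)=\prod_lg(qc_lz,x)$, we have
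\[
b_i\pi=\pi b,\qquad b_j\pi=\pi\,\mcI_w\,V(c_1w)\cdots V(c_mw)W(w).
\]

Let $V_k$ and $W_k$ be the coefficients of $w^k$ in the expansions of $V(w)$ and $W(w)$ at $w=0$. On any given finite set of vectors, $-V_k$ agrees with $\mcI_w\,w^{-k-1}(1+w^M)^{-1}V(w)$ once $M$ is large. So Proposition~\ref{PropKey} gives $P_1^+\cdot_bV_k=0$.

The $V_k$ commute with each other, and the $W_k$ commute with the $V_l$ and with $b$. Indeed, in each of these pairs neither operator adds a letter of a color on which the multiplier of the other depends. By Lemma~\ref{LemProd},
\[
P_m^+\cdot_b(V_{k_1}\cdots V_{k_m}W_k)=0.
\]
Each vector is annihilated by $V_k$ and $W_k$ for $k\ll0$. Hence, on any finite set of vectors, the residue of $V(c_1w)\cdots V(c_mw)W(w)$ at $0$ is a finite linear combination of such products, and so it satisfies the same relation. The residue at $\infty$ is treated in the same way, using $(1+w^{-M})^{-1}$. Applying $\pi$ finishes the proof.
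\end{proof}

\section{Order of vanishing at the fixed points}\label{SecFilt}

A \emph{pattern} $\sigma$ is a finite sequence of pairs $(i_a,\varepsilon_a)\in I\times\{\pm1\}$, $1\le a\le r$. For $\psi\in\mcR$, let $\psi_\sigma(\xi_1,\ldots,\xi_r,\hbar)$ be the value of $\psi$ at $q=e^\hbar$ and at the alphabet with letters $\varepsilon_ae^{\xi_a}$ of colors $i_a$. It is an entire function.

\begin{Def}
We let $\mcR_n$ be the ideal of those $\psi\in\mcR$ for which every $\psi_\sigma$ vanishes to order at least $n$ at the origin, and put $\mcF_n=C\otimes\mcR_n$.
\end{Def}

\begin{Lem}\label{LemFilt}
The ideals $\mcR_n$ have finite codimension over $\C$. For every $N\geq1$,
\[
\bigcap_n\bigl(\mcR_n+(q-1)^N\mcR\bigr)=(q-1)^N\mcR.
\]
\end{Lem}

\begin{proof}
Let $t_{i,k}^{\pm}$ be the sum of the $\xi_a^k$ over the $a$ with $(i_a,\varepsilon_a)=(i,\pm1)$, and let $\eta_i$ be the product of the signs of color $i$. Then
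\[
d_i=\eta_i\exp(t_{i,1}^++t_{i,1}^-),\qquad p_{i,l}=2\sum_{k\text{ odd}}\frac{l^k}{k!}\bigl(t_{i,k}^++(-1)^lt_{i,k}^-\bigr).
\]
For each $\eta\in\{\pm1\}^I$, these formulas and $q=e^\hbar$ define a homomorphism from $\mcR$ to the ring of formal power series in $\hbar$ and indeterminates $t_{i,k}^\pm$. Give $\hbar$ weight $1$ and $t_{i,k}^\pm$ weight $k$. If none of the $2^{|I|}$ images of $\psi$ has a term of weight less than $n$, then $\psi\in\mcR_n$. These are finitely many linear conditions.

Now let $\psi\neq0$ belong to the intersection. Then every $\psi_\sigma$ is divisible by $\hbar^N$. Write $\psi=(q-1)^k\psi'$ with $\psi'|_{q=1}\neq0$. By Lemma~\ref{LemEval}, some $\psi'_\sigma$ is not divisible by $\hbar$. So $k\geq N$.
\end{proof}

\begin{Prop}\label{PropInv}
Each $\mcF_n$ is a $\Ui$-submodule of $\mcF$.
\end{Prop}

\begin{proof}
Let $\psi\in\mcR_n$. Fix a pattern $\sigma$ and a point $(\xi,\hbar)\in\C^{r+1}$. We must show that $(b_i\psi)_\sigma(s\xi,s\hbar)=O(s^n)$ as $s\to0$.

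The function $G_i(z)$ is a product of factors $g(q^kz,x)^{\pm1}$, where now $q=e^{s\hbar}$ and $x=\varepsilon_ae^{s\xi_a}$. So the poles in $\C^\times$ of the integrand of \eqref{Eqb} have the form $\pm e^{s\zeta}$, where $\zeta$ is $0$ or one of the finitely many numbers $\pm\xi_a-k\hbar$. Choose $R$ larger than the moduli of these numbers. For small $s\neq0$ we can compute $\mcI_z$ by integrating over the two curves
\[
z=\varepsilon e^{s\zeta},\qquad|\zeta|=R,\qquad\varepsilon=\pm1.
\]
As $s\to0$ we have, uniformly in $\zeta$,
\[
\frac{dz}{z^2-1}\longrightarrow\frac{\varepsilon\,d\zeta}{2\zeta},\qquad
g(q^kz,x)\longrightarrow
\begin{cases}
\varepsilon_a\,\dfrac{\zeta+k\hbar+\xi_a}{\zeta+k\hbar-\xi_a}&\text{if }\varepsilon=\varepsilon_a,\\[2mm]
\varepsilon_a&\text{if }\varepsilon\neq\varepsilon_a.
\end{cases}
\]
These limits have no zeros or poles on $|\zeta|=R$. Finally, $\psi(X+z^{(i)})=\psi_{\sigma'}(s\xi,s\zeta,s\hbar)$, where $\sigma'$ is $\sigma$ followed by $(i,\varepsilon)$. This is $O(s^n)$ uniformly in $\zeta$, and therefore so is the integral.
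\end{proof}

\section{Residual finite-dimensionality}\label{SecMain}

\subsection{The classical limit}

In this subsection we put $q=1$, that is, we work in $\mcR/(q-1)\mcR$. Write $b_i=e_i+f_i$, where $e_i$ is the contribution of $z=0$ to \eqref{Eqb} and $f_i$ that of $z=\infty$. Put $h_i=d_i\,\partial/\partial d_i$.

\begin{Lem}\label{LemChev}
The operators $\mathsf E_i=\gamma_i\otimes e_i$, $\mathsf F_i=\gamma_i\otimes f_i$ and $\mathsf H_i=1\otimes h_i$ satisfy
\[
[\mathsf H_i,\mathsf H_j]=0,\qquad[\mathsf H_i,\mathsf E_j]=a_{ij}\mathsf E_j,\qquad[\mathsf H_i,\mathsf F_j]=-a_{ij}\mathsf F_j,\qquad[\mathsf E_i,\mathsf F_j]=\delta_{ij}\mathsf H_i.
\]
For $\lambda\in\Z_{\geq0}^I$, the vector $v=1\otimes\prod_id_i^{\lambda_i}$ satisfies $\mathsf H_iv=\lambda_iv$ and $\mathsf E_iv=0$.
\end{Lem}

\begin{proof}
The relations with $\mathsf H_i$ on the left follow from \eqref{EqEnds} and the sentence after it. We have $\mathsf E_iv=0$ because the integrand of \eqref{Eqb} is regular at $0$.

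Let $\oint$ denote $(2\pi\sqrt{-1})^{-1}$ times the integral over a large positively oriented circle. Using \eqref{EqCross} and the substitution $z=u^{-1}$, we can write
\[
(e_i\psi)(X)=\oint\frac{\psi(X+(u^{-1})^{(i)})}{G_i(u)}\frac{du}{u^2-1},\qquad
(f_j\psi)(X)=\oint G_j(z)\,\psi(X+z^{(j)})\frac{dz}{z^2-1}.
\]
In $e_if_j\psi$ we integrate over $|z|>|u|$, and the integrand acquires the factor $g(z,u^{-1})^{-a_{ij}}$. In $f_je_i\psi$ we integrate over $|u|>|z|$, and the factor is $g(u^{-1},z)^{-a_{ij}}$. Here
\[
g(z,u^{-1})=-g(u^{-1},z)=\frac{u-z}{1-zu}.
\]
For $i\neq j$ there is no pole at $z=u$. Hence $e_if_j=(-1)^{a_{ij}}f_je_i$, which means $[\mathsf E_i,\mathsf F_j]=0$. For $i=j$ we obtain
\[
([e_i,f_i]\psi)(X)=\oint du\,\Res_{z=u}\frac{(1-zu)^2}{(z^2-1)(u^2-1)}\,\frac{G_i(z)}{G_i(u)}\,\frac{\psi(X+z^{(i)}+(u^{-1})^{(i)})}{(z-u)^2}.
\]
The first fraction is $1+O((z-u)^2)$. So the residue equals
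\[
\frac{G_i'(u)}{G_i(u)}\,\psi+\frac{h_i\psi}{u}+\sum_{n\geq1}n(u^{n-1}+u^{-n-1})\frac{\partial\psi}{\partial p_{i,n}}.
\]
As $G_i'/G_i=O(u^{-2})$ at infinity, only the middle term contributes to the integral.
\end{proof}

\begin{Prop}\label{PropFaith}
The algebra $\Ui/(q-1)\Ui$ acts faithfully on $\mcF/(q-1)\mcF$.
\end{Prop}

\begin{proof}
Represent a nonzero element as $Q(B)$, with $Q$ a noncommutative polynomial of minimal degree $r$. By \eqref{EqSerre} and minimality, its top part $Q_r$ is not in the ideal of the classical Serre relations. By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}, it defines a nonzero element $Q_r(F)$ of $U(\mathfrak n_-)$.

Choose $\lambda$ with all $\lambda_i\geq r$. The annihilator in $U(\mathfrak n_-)$ of the highest weight vector $v_\lambda$ of the irreducible $\mfg$-module $L(\lambda)$ is the left ideal generated by the $F_i^{\lambda_i+1}$ \cite[Corollary 10.4]{Kac}. So $Q_r(F)v_\lambda\neq0$. By irreducibility, there is a monomial $D$ of degree $r$ such that $D(E)Q_r(F)v_\lambda=cv_\lambda$ with $c\neq0$.

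The scalar $c$ can be computed using only the relations listed in Lemma~\ref{LemChev}. The same relations show that $v$ is annihilated by every monomial containing more factors $\mathsf E$ than factors $\mathsf F$. Therefore
\[
D(\mathsf E)\,Q(\mathsf E+\mathsf F)v=D(\mathsf E)\,Q_r(\mathsf F)v=cv\neq0.
\]
Since $B_i$ acts as $\mathsf E_i+\mathsf F_i$, this proves the assertion.
\end{proof}

\begin{Rem}
The argument also shows that the relations \eqref{EqSerre} at $q=1$ present $\Ui/(q-1)\Ui$. They are Berman's relations \cite{Ber} for $\mfk$, so $\Ui/(q-1)\Ui\cong U(\mfk)$.
\end{Rem}

\subsection{The main result}

The theorem of the introduction is contained in the following statement.

\begin{Theorem}\label{TheoMain}
The $\Ui$-modules
\[
\mcF_{n,N}=\mcF\big/\bigl(\mcF_n+(q-1)^N\mcF\bigr),\qquad n,N\geq1,
\]
are finite-dimensional over $\C$. For fixed $N$, the intersection of their annihilators is $(q-1)^N\Ui$. The intersection over all $n$ and $N$ is zero.
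\end{Theorem}

\begin{proof}
These spaces are modules by Theorem~\ref{TheoRep} and Proposition~\ref{PropInv}, and they are finite-dimensional by Lemma~\ref{LemFilt}. If $y\in\Ui$ annihilates $\mcF_{n,N}$ for all $n$, the same lemma gives $y\mcF\subseteq(q-1)^N\mcF$. By Proposition~\ref{PropFaith}, $y=(q-1)y'$ with $y'\in\Ui$. As $\mcF$ is free over $\mcA$, we have $y'\mcF\subseteq(q-1)^{N-1}\mcF$. Induction gives $y\in(q-1)^N\Ui$. The last claim now follows from \eqref{EqSep}.
\end{proof}

\section{Numerical values of the parameter}\label{SecNum}

Proposition~\ref{PropInv} uses that $q$ tends to $1$ together with the letters, so it says nothing about a fixed $q\neq1$. In that setting we can describe the representations of small spin.

Assume that all $m_{ij}\leq1$, and let $\Gamma$ be the Dynkin diagram. Fix a real number $q>0$ and put $\delta=q^{1/2}+q^{-1/2}$. Let $U^\imath_q$ be the complex $*$-algebra with selfadjoint generators $B_i$ and relations \eqref{EqSerre}. Let $\mathrm{TL}_\delta(\Gamma)$ be the generalized Temperley--Lieb algebra: it has selfadjoint generators $u_i$ with $u_i^2=\delta u_i$, with $u_iu_ju_i=u_i$ for adjacent vertices, and with $u_iu_j=u_ju_i$ otherwise. We declare the $\gamma_i$ selfadjoint.

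\begin{Prop}
The formula $B_i\mapsto\gamma_i\otimes(\delta^{-1}-u_i)$ defines a $*$-isomorphism
\[
U_q^\imath\big/\bigl\langle(B_i^2-[\tfrac12]^2)(B_i^2-[\tfrac32]^2)\mid i\in I\bigr\rangle\;\cong\;C\otimes\mathrm{TL}_\delta(\Gamma).
\]
\end{Prop}

\begin{proof}
In the quotient, let $\gamma_i$ be the odd function of $B_i$ which equals $1$ at $[\frac12]=\delta^{-1}$ and at $[-\frac32]=\delta^{-1}-\delta$. For adjacent $i,j$, relation \eqref{EqSerre} says that $B_j$ moves the eigenvalue $[s]$ of $B_i$ to $[s\pm1]$. So $B_j$ anticommutes with $\gamma_i$, and the $\gamma_i$ satisfy the relations of $C$. The elements $u_i=\delta^{-1}-\gamma_iB_i$ are even functions of $B_i$. They commute with all $\gamma_j$ and satisfy $u_i^2=\delta u_i$.

Given these properties, \eqref{EqSerre} for adjacent $i,j$ is equivalent to $P_1^+\cdot_{\delta^{-1}-u_i}(\delta^{-1}-u_j)=0$. On pairs of numbers from $\{\delta^{-1},\delta^{-1}-\delta\}$, the polynomial $P_1^+$ vanishes except when both are $\delta^{-1}-\delta$, where it equals $\delta^2[2]\neq0$. The relation is thus equivalent to $u_i(\delta^{-1}-u_j)u_i=0$, that is, to $u_iu_ju_i=u_i$. For non-adjacent vertices \eqref{EqSerre} is equivalent to $u_iu_j=u_ju_i$. This gives mutually inverse homomorphisms.
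\end{proof}

\begin{Rem}
At $q=1$, representations of $\mfk$ of this form are constructed in \cite{LK}. For example, give $\C^I$ the Hermitian form with matrix $\delta\cdot1-(m_{ij})$, where $m_{ii}=0$, and let $u_i$ be $\delta$ times the orthogonal projection onto the $i$-th basis vector. For $E_{10}$ this deforms the vector-spinor of \cite{BHP,DKN}. The form is positive definite exactly when $\delta$ exceeds the spectral radius of $\Gamma$. For $E_{10}$ this happens when $\max(q,q^{-1})$ exceeds Lehmer's number $1.17628\ldots$, see \cite{McM}.
\end{Rem}

\appendix

\section{Proof of Proposition \ref{PropKey}}\label{AppRes}

We first compare two orders of taking residues.

\begin{Lem}\label{LemSwap}
Let $f(z,w)$ be a rational function whose poles in $(\C^\times)^2$ lie on curves of the form $z=c$, $w=c$ or $w=cz^{\pm1}$. Then
\[
\mcI_z\mcI_wf=\mcI_w\mcI_zf+\mcI_z\sum\Res_{w=cz^{\pm1}}f,
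\]
where the sum runs over the curves of the last kind.
\end{Lem}

\begin{proof}
Take an annulus $A$ centered at $0$ which contains the poles $w=c$. Take a second annulus $A'$ so large that it contains all poles in $z\in\C^\times$ of $f$ for $w\in\partial A$, of $\mcI_wf$ and of the residues on the right, and such that $cz^{\pm1}\notin A$ for $z\in\partial A'$. Then $\mcI_w\mcI_zf$ is the normalized integral of $f$ over $\partial A'\times\partial A$. For $z\in\partial A'$, the integral over $w\in\partial A$ equals $\mcI_wf-\sum\Res_{w=cz^{\pm1}}f$.
\end{proof}

We use the notation of Section~\ref{SubSerre}. Fix $\psi\in\widetilde\mcR$, an alphabet $X$, and a value of $q$ which is not a root of unity. With $G$ and $Y_i$ evaluated at $X$, put
\begin{align*}
\Phi(z_1,z_2,w)&=G(z_1)G(z_2)\,\varphi(w)Y_i(qw)\,\psi(X+z_1^{(i)}+z_2^{(i)}+w^{(o)}),\\
\Omega&=\frac{(z_1-z_2)(1-qz_1w)(1-qz_2w)}{(z_1^2-1)(z_2^2-1)(1-z_1z_2)(1-q^2z_1z_2)}\,\Phi.
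\end{align*}
The function $\Phi$ is symmetric in $z_1,z_2$, and each of its poles involves only one variable. Adding $z_1^{(i)}$ to $X$ divides $G(z_2)$ by $g(z_2,z_1)g(q^2z_2,z_1)$ and multiplies $Y_i(qw)$ by $g(qw,z_1)$. Adding $w^{(o)}$ multiplies $G(z)$ by $g(qz,w)$. Hence
\begin{align*}
(b^2T\psi)(X)&=\mcI_{z_1}\mcI_{z_2}\mcI_wf_1,& f_1&=\frac{(z_1-q^2z_2)\,\Omega}{(z_1-qw)(z_2-qw)},\\
(bTb\psi)(X)&=\mcI_{z_1}\mcI_w\mcI_{z_2}f_2,& f_2&=\frac{(z_1-q^2z_2)\,\Omega}{(z_1-qw)(w-qz_2)},\\
(Tb^2\psi)(X)&=\mcI_w\mcI_{z_1}\mcI_{z_2}f_3,& f_3&=\frac{(z_1-q^2z_2)\,\Omega}{(w-qz_1)(w-qz_2)}.
\end{align*}
Let $\Sigma$ be the sum of these three numbers with coefficients $1,[2],1$. We have to show that $\Sigma=(T\psi)(X)$. As for untwisted quantum vertex operators \cite{FJ}, the combination
\[
f=f_1+[2]f_2+f_3=\frac{(q-q^{-1})\,w\,(z_1-q^2z_2)(q^2z_1-z_2)\,\Omega}{(z_1-qw)(z_2-qw)(w-qz_1)(w-qz_2)}
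\]
is antisymmetric in $z_1,z_2$. We will also need the function
\[
\Psi(z,w)=\Phi(z,q^{-2}z^{-1},w)=\Psi(q^{-2}z^{-1},w).
\]
By \eqref{EqCross}, it is a Laurent polynomial in $z$ with coefficients rational in $w$.

\smallskip
\emph{Step 1: moving $\mcI_w$ to the left.}
The operation $\mcI_{z_2}$ extracts Laurent coefficients at $0$ and $\infty$. It therefore commutes with $\Res_{w=z_1/q}$, and $w=z_1/q$ is the only pole of $\mcI_{z_2}f_1$ and $\mcI_{z_2}f_2$ which involves both $z_1$ and $w$. Three applications of Lemma~\ref{LemSwap} give
\[
\Sigma=\mcI_w\mcI_{z_1}\mcI_{z_2}f+\mcI_{z_1}\mcI_{z_2}\bigl(\Res_{w=z_1/q}(f_1+[2]f_2)+\Res_{w=z_2/q}f_1\bigr).
\]
Put
\[
S(z_1,z_2)=-\frac{\Phi(z_1,z_2,z_1/q)}{(z_2^2-1)(1-q^2z_1z_2)},\qquad U(z_1,z_2)=(q^{-1}z_2-qz_1)S(z_1,z_2).
\]
At $w=z_1/q$ we have $\Omega=(z_1-z_2)S(z_1,z_2)$, so the residues of $f_1$ and $f_2$ there are $(q^{-1}z_1-qz_2)S(z_1,z_2)$ and $(z_2-z_1)S(z_1,z_2)$. At $w=z_2/q$ we have $\Omega=(z_1-z_2)S(z_2,z_1)$. It follows that
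\[
\Res_{w=z_1/q}(f_1+[2]f_2)=U(z_1,z_2),\qquad \Res_{w=z_2/q}f_1=-U(z_2,z_1).
\]
The second term of $\Sigma$ is thus $(\mcI_{z_1}\mcI_{z_2}-\mcI_{z_2}\mcI_{z_1})U$. The residue of $U(z,z_2)$ at $z_2=q^{-2}z^{-1}$ is $q^{-1}\Psi(z,z/q)$. So Lemma~\ref{LemSwap} yields
\begin{equation}\label{EqStep1}
\Sigma=\mcI_w\mcI_{z_1}\mcI_{z_2}f+\kappa,\qquad\text{where}\qquad\kappa=q^{-1}\mcI_z\Psi(z,z/q).
\end{equation}

\smallskip
\emph{Step 2: using antisymmetry.}
Since $\mcI_{z_2}\mcI_{z_1}f=-\mcI_{z_1}\mcI_{z_2}f$, Lemma~\ref{LemSwap} gives
\begin{equation}\label{EqStep2}
\mcI_{z_1}\mcI_{z_2}f=\tfrac12\,\mcI_z(\rho_1+\rho_2),
\end{equation}
where $\rho_1$ and $\rho_2$ are the residues of $f(z,z_2,w)$ at $z_2=z^{-1}$ and $z_2=q^{-2}z^{-1}$. Explicitly,
\[
\rho_1=-\frac{w(z^2-q^2)(q^2z^2-1)}{qz(z^2-1)(w-qz)(zw-q)}\,\Phi(z,z^{-1},w),\qquad
\rho_2=\frac{qw(q^2z^2-1)}{z(z-qw)(1-q^3zw)}\,\Psi(z,w).
\]

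\smallskip
\emph{Step 3: the contribution of $\rho_1$.}
Adding the two letters $z$ and $z^{-1}$ of color $i$ does not change $\psi$, and $G(0)G(\infty)=1$. So at both $z=0$ and $z=\infty$ the function $\Phi(z,z^{-1},w)$ tends to $\varphi(w)Y_i(qw)\psi(X+w^{(o)})$. The factor in front of it is asymptotic to $z^{-1}$ at $\infty$ and to $-z^{-1}$ at $0$. Hence
\begin{equation}\label{EqStep3}
\tfrac12\,\mcI_w\mcI_z\rho_1=(T\psi)(X).
\end{equation}

\smallskip
\emph{Step 4: the contribution of $\rho_2$.}
The Laurent coefficients of $\rho_2$ at $w=0$ and $w=\infty$ are Laurent polynomials in $z$, so $\mcI_z\mcI_w\rho_2=0$. Moreover,
\[
\Res_{w=z/q}\rho_2=q^{-1}\Psi(z,z/q),\qquad \Res_{w=q^{-3}z^{-1}}\rho_2=-q^{-3}z^{-2}\Psi(z,q^{-3}z^{-1}).
\]
After multiplication by $dz$, these two expressions are exchanged by the substitution $z\mapsto q^{-2}z^{-1}$. So $\mcI_z$ takes the value $\kappa$ on both, and Lemma~\ref{LemSwap} gives
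\begin{equation}\label{EqStep4}
\tfrac12\,\mcI_w\mcI_z\rho_2=-\kappa.
\end{equation}
Combining \eqref{EqStep1}--\eqref{EqStep4}, we obtain $\Sigma=(T\psi)(X)$. \qed

\end{document}
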